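\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\finv}{f^{-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Global Injectivity and Homology\\ below the Middle Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which homology groups of the pre-images of hyperplanes must vanish in order to force a local diffeomorphism $f:M\to\Rn$ to be injective. Our main theorem says that a point $p$ has at most one pre-image if the pre-image of each hyperplane through $p$ has no reduced homology in degrees less than $n/2$. Balreira's theorem requires all degrees up to $n-2$. The proof computes one self-intersection number in two ways. Explicit maps of $\Rn$ show that, for every $n\ge2$, no degree less than $n/2$ can be omitted. In particular, the conjecture of Nollet and Xavier on connected pre-images of hyperplanes fails in every dimension $n\geq3$. We also prove a pointwise criterion for surjectivity, for which all degrees up to $n-2$ are needed.
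\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the extent to which the invertibility of a local diffeomorphism is determined by the pre-images of hyperplanes. The question has an analytic origin. By the Hadamard--Plastock theorem \cite{Plastock}, a local diffeomorphism $f:\Rn\to\Rn$ is bijective when $\|Df(x)^{-1}\|$ is bounded. Nollet and Xavier \cite{NX1} replaced this bound by a condition of Palais--Smale type on each height function $\langle f,v\rangle$. Balreira \cite{Balreira} then found the topological statement behind both results: if $M$ is connected and $H_{n-1}(M)=0$, a local diffeomorphism $f:M\to\Rn$ is bijective exactly when all affine hyperplanes have non-empty acyclic pre-images.

Acyclicity is here a condition in each of the degrees $0,\dots,n-2$. Nollet and Xavier had conjectured that, for injectivity, degree $0$ would be enough. We show that the correct range lies halfway between the two. Homology is taken with real coefficients, so our hypotheses follow from their integral counterparts.

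\begin{thm}\label{thm:main}
Let $f:M\to\Rn$ be a local diffeomorphism, $n\ge2$, and let $p\in\Rn$. Suppose that every affine hyperplane $H$ through $p$ satisfies
\begin{equation}\label{eq:half}
\Ht_j\bigl(\finv(H)\bigr)=0\qquad\text{for }0\le j<n/2 .
\end{equation}
Then $p$ has at most one pre-image. In particular, $f$ is injective if \eqref{eq:half} holds for every affine hyperplane that meets $f(M)$.
\end{thm}

Nothing is assumed about the topology of $M$ or the behavior of $f$ at infinity. For odd $n$ we prove more: in the last degree, $(n-1)/2$, only the intersection form has to vanish. We also show that $p$ has exactly one pre-image when the hyperplanes through $p$ have non-empty acyclic pre-images, which is a pointwise form of Balreira's theorem. Both ranges of degrees are optimal, in the following strong sense.

\begin{thm}\label{thm:degrees}
Let $n\ge2$ and let $D$ be a set of non-negative integers. Consider the local diffeomorphisms $f:\Rn\to\Rn$ such that, for every affine hyperplane $H$, the set $\finv(H)$ is non-empty and $\Ht_j(\finv(H))=0$ for all $j\in D$.
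\begin{enumerate}
\item[\rm(a)] All of them are injective if and only if $D$ contains every $j<n/2$.
\item[\rm(b)] All of them are surjective if and only if $D$ contains every $j\le n-2$.
\end{enumerate}
\end{thm}

The examples are explicit. For instance, every plane has a connected pre-image under the non-injective local diffeomorphism
\begin{equation}\label{eq:example}
(x,y,s)\longmapsto(e^x\cos y+s^3,\ e^x\sin y+s^5,\ s).
\end{equation}
The relation with the Nollet--Xavier conjecture and the Jacobian Conjecture is discussed in Section~\ref{sec:inj}.

Apart from \cite{Balreira}, the closest results known to us have conformal hypotheses. Nollet and Xavier \cite{NX2} proved that a local biholomorphism into $\C^n$, $n\geq 2$, is injective if complex lines pull back to connected rational curves. Xavier \cite{Xavier} considered a local diffeomorphism of $\Rn$, $n\ge3$, and a point $p$ in its image. He proved that $p$ has one pre-image if all $2$-planes through $p$ pull back to surfaces conformal to $\C$, and at most two if they pull back to surfaces conformal to finitely punctured spheres. From these two papers we take the idea that the obstruction is the Euler class of the family of subspaces through $p$. We detect this class by intersection theory. One consequence is that, in Xavier's setting, $p$ has a single pre-image as soon as the surfaces are connected and of genus zero (Corollary~\ref{cor:planes}). The threshold $n/2$ was suggested by the connectedness theorem of Fulton and Hansen \cite{FH} and by Gromov's discussion of immersed $k$-convex hypersurfaces \cite{Gromov}, although neither is used below.

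\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth, Hausdorff and second countable, and need not be connected. A space $X$ is \emph{$r$-acyclic} if it is non-empty and $\Ht_j(X)=0$ for $0\le j\le r$. It is \emph{acyclic} if this holds for all $r$. The pre-image of a hyperplane under a local diffeomorphism into $\Rn$, $n\geq2$, is an $(n-1)$-manifold without compact components. Hence it is acyclic as soon as it is $(n-2)$-acyclic.

Let $X$ be an oriented $N$-manifold. We write $\widehat a\in H_c^{N-i}(X)$ for the Poincar\'e dual of $a\in H_i(X)$. The \emph{intersection number} of two classes of complementary degrees is
\[
a\cdot b=\int_X\widehat a\wedge\widehat b=\pm\langle\widehat b,a\rangle .
\]
It vanishes if the classes have disjoint representatives. If $N=2m$, the resulting pairing on $H_m(X)$ is the \emph{intersection form} of $X$, and the self-intersection number of a closed oriented $m$-dimensional submanifold is the Euler number of its normal bundle; see \cite{BT}. For $m\geq1$ the intersection form of an open subset of $\R^{2m}$ is zero. So is that of a product $Y\times\R$, where any two cycles can be separated by a translation.

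Given a local diffeomorphism $f:M\to\Rn$, we orient $M$ by means of $f$, and collect the pre-images of the hyperplanes through the origin in the \emph{incidence manifold}
\begin{equation}\label{eq:E}
E=\bigl\{(x,v)\in M\times S^{n-1}:\langle f(x),v\rangle=0\bigr\}.
\end{equation}
Let $\rho:E\to M$ and $\pi:E\to S^{n-1}$ be the projections. The map $\rho$ is proper. For fixed $v$ the function $\langle f,v\rangle$ has no critical points. Therefore $E$ is a manifold of dimension $2n-2$, and $\pi$ is a submersion with fibers $E_v=\finv(v^\perp)$. It need not be locally trivial. Since $v^\perp=T_vS^{n-1}$, the differential of $f$ gives an isomorphism
\begin{equation}\label{eq:vertical}
\ker D\pi\cong\pi^*TS^{n-1}.
\end{equation}
We use it to orient the fibers of $\pi$, and hence $E$.

If $n$ is even, let $J$ be the standard complex structure of $\Rn$. Then
\begin{equation}\label{eq:section}
\sigma(x)=\bigl(x,\,Jf(x)/|f(x)|\bigr)
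\end{equation}
defines a section of $\rho$ over $M\setminus\finv(0)$.

\section{Injectivity}\label{sec:inj}

If some line through $p$ has a connected pre-image, then $p$ has at most one pre-image, because a local diffeomorphism from a connected $1$-manifold to $\R$ is injective. Nollet and Xavier \cite{NX1} proposed an analogue for hyperplanes.

\begin{conjecture}[Nollet--Xavier]\label{conj}
If $f:\Rn\to\Rn$ is a local diffeomorphism and $\finv(H)$ is connected or empty for each affine hyperplane $H$, then $f$ is injective.
\end{conjecture}

This is true for $n=2$, by the remark just made. Polynomial local biholomorphisms satisfy the hypothesis (see \cite[Section 3]{Balreira} and \cite[Section 2.5]{Xavier}). Thus the counterexample to the Jacobian Conjecture in $\C^3$, announced by Alp\"oge in July 2026 (see \cite{Gao}), refutes Conjecture~\ref{conj} for $n\geq6$. We know of no earlier counterexample for $n=3,4,5$. Section~\ref{sec:examples} provides counterexamples for all $n\ge3$. The following theorem, which contains Theorem~\ref{thm:main}, is what holds in place of the conjecture.

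\begin{thm}\label{thm:inj}
Let $f:M\to\Rn$ be a local diffeomorphism, where $n=2m$ or $n=2m+1$ and $m\ge1$, and let $p\in f(M)$. Suppose that the pre-image of every affine hyperplane through $p$ is $(m-1)$-acyclic. If $n$ is odd, suppose also that each of these pre-images has zero intersection form. Then $\finv(p)$ is a single point.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:inj}}

We may assume that $p=0$. The idea is as follows. Each point of $\finv(0)$ lies in all the fibers $E_v$, and so it defines a section of $\pi$. For $n$ odd, the difference of two such sections has self-intersection number $4$. On the other hand, this difference projects to zero in the homology of the sphere. Since the fibers have no homology in low degrees, it can be moved to lie over a subcomplex of the sphere of half the dimension. Two such representatives in general position meet only in finitely many fibers, and these contribute nothing. The following lemma is the precise form of the second step. Its first part is a version of the Vietoris--Begle theorem.

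\begin{lemma}\label{lemma:key}
Let $\pi:E\to B$ be a submersion of oriented manifolds, with $B$ compact. Suppose that the fibers have dimension $e$ and are all $r$-acyclic, where $0\le r<e$.
\begin{enumerate}
\item[\rm(i)] The map $\pi_*:H_i(E)\to H_i(B)$ is bijective for $i\le r$ and surjective for $i=r+1$.
\item[\rm(ii)] Assume that $e\le 2r+1$, or that $e=2r+2$ and every fiber has zero intersection form. Then $a\cdot b=0$ for all classes $a,b\in\ker\pi_*$ of complementary degrees.
\end{enumerate}
\end{lemma}

We defer its proof to Section~\ref{sec:key}, and apply it to the incidence manifold~\eqref{eq:E}.

\medskip
\noindent\underline{Case 1: $n=2m+1$.} Suppose that $q_0$ and $q_1$ are distinct points of $\finv(0)$. The spheres $S_i=\{q_i\}\times S^{2m}$ are disjoint submanifolds of $E$, which we orient by means of $\pi$. By \eqref{eq:vertical}, the oriented normal bundle of each of them is $TS^{2m}$. Hence $[S_i]\cdot[S_i]=\chi(S^{2m})=2$, and the class $a=[S_0]-[S_1]$ satisfies
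\[
a\cdot a=[S_0]\cdot[S_0]+[S_1]\cdot[S_1]=4 .
\]
But $\pi_*a=0$, so Lemma~\ref{lemma:key}(ii), with $e=2m$ and $r=m-1$, gives $a\cdot a=0$. This contradiction proves the theorem for odd $n$.

\medskip
\noindent\underline{Case 2: $n=2m$.} For $m=1$ the hyperplanes are lines, and this case was treated above. Let $m\ge2$. Both parts of Lemma~\ref{lemma:key} apply, with $e=2m-1$ and $r=m-1$. We claim that $M$ is $(m-1)$-acyclic and has zero intersection form.

The set $\finv(0)$ is closed and discrete, so $H_i(M\setminus\finv(0))\to H_i(M)$ is onto for $i\le n-1$. By \eqref{eq:section} this map factors through $\rho_*$. Therefore
\begin{equation}\label{eq:onto}
\rho_*:H_i(E)\to H_i(M)\quad\text{is onto for }i\le n-1 .
\end{equation}
By Lemma~\ref{lemma:key}(i) the manifold $E$ is $(m-1)$-acyclic, and hence so is $M$.

Now let $a,b\in H_m(M)$. Using \eqref{eq:onto}, choose $a'\in H_m(E)$ with $\rho_*a'=a$. Since $\rho$ is proper, $\rho^*\widehat b$ is a class in $H^m_c(E)$. It is the Poincar\'e dual of some $b'\in H_{3m-2}(E)$. As $0<m<2m-1<3m-2$, the sphere $S^{2m-1}$ has no homology in degrees $m$ and $3m-2$. Thus $a'$ and $b'$ lie in $\ker\pi_*$, and Lemma~\ref{lemma:key}(ii) yields
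\[
a\cdot b=\pm\langle\widehat b,\rho_*a'\rangle=\pm\langle\rho^*\widehat b,a'\rangle=\pm\,a'\cdot b'=0 .
\]
This proves the claim.

Finally, consider $f\times\id:M\times\R\to\R^{2m+1}$. A hyperplane through the origin of $\R^{2m+1}$ is either the graph of a linear function on $\R^{2m}$ or of the form $v^\perp\times\R$. Its pre-image is diffeomorphic to $M$ in the first case, and equals $E_v\times\R$ in the second. In both cases it is $(m-1)$-acyclic and has zero intersection form. By Case 1, the set $(f\times\id)^{-1}(0)=\finv(0)\times\{0\}$ is a single point. \qed

\subsection{Intersection Numbers in the Total Space of a Submersion}\label{sec:key}

We now prove Lemma~\ref{lemma:key}. The topology of the fibers may vary wildly, and their homology need not be finitely generated, so we work with sheaves on $B$. Set
\[
d=\dim B,\qquad N=d+e,\qquad t=e-r-1 .
\]

\noindent\underline{Step 1: two complexes of sheaves.} For an open set $U\subset B$, let $\cA^q(U)$ be the space of smooth $q$-forms on $\pi^{-1}(U)$ whose support is proper over $U$. This is the complex of sheaves $\cA=\pi_!\Omega_E^\bullet$. Its terms are modules over $C^\infty_B$, hence fine. Since $B$ is compact, its hypercohomology is
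\[
\HH^k(B,\cA)=H^k_c(E).
\]
The de Rham complex is a c-soft resolution of the constant sheaf, so $\cA$ represents $R\pi_!\R$. By base change for direct images with proper supports \cite[Propositions 2.5.2 and 2.6.7]{KS}, restriction of forms identifies the stalks of the cohomology sheaves of $\cA$ with the compactly supported cohomology of the fibers:
\begin{equation}\label{eq:stalk}
\mathcal H^q(\cA)_y\cong H^q_c(E_y)\cong H_{e-q}(E_y),\qquad y\in B .
\end{equation}
In particular, $\mathcal H^q(\cA)=0$ for $t<q<e$ and for $q>e$.

Let $\cB$ be the de Rham complex of $B$, graded by $\cB^q=\Omega_B^{q-e}$. Its only non-zero cohomology sheaf is $\R$, in degree $e$. With the usual sign convention, integration along the oriented fibers is a morphism of complexes
\[
I:\cA\to\cB .
\]
Local triviality is not needed for this. Over a compact neighborhood of a point of $U$, the support of a section of $\cA$ is covered by finitely many charts in which $\pi$ is a projection, and one uses a partition of unity. On the stalks of $\mathcal H^e$, the map $I$ is the integral $H^e_c(E_y)\to\R$. This is an isomorphism, because $E_y$ is non-empty and connected. By the projection formula, the induced map $H_c^{N-i}(E)\to H^{d-i}(B)$ corresponds under Poincar\'e duality to $\pm\pi_*:H_i(E)\to H_i(B)$.

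\medskip
\noindent\underline{Step 2: truncation.} Let $\cT\subset\cA$ be the subcomplex consisting of all forms of degree less than $t$, together with the closed forms of degree $t$. Then $\mathcal H^q(\cA/\cT)$ is zero for $q\le t$ and equals $\mathcal H^q(\cA)$ for $q>t$. Since $t<e$, the map $I$ vanishes on $\cT$. By Step 1 it induces a quasi-isomorphism $\cA/\cT\to\cB$. We obtain exact sequences
\begin{equation}\label{eq:les}
\HH^{N-i}(B,\cT)\longrightarrow H_c^{N-i}(E)\stackrel{I}{\longrightarrow}H^{d-i}(B)\longrightarrow\HH^{N-i+1}(B,\cT).
\end{equation}
A sheaf on a $d$-manifold has no cohomology in degrees above $d$ \cite[Proposition 3.2.2]{KS}. Hence $\HH^k(B,\cT)=0$ for $k>d+t=N-r-1$. The first term of \eqref{eq:les} therefore vanishes for $i\le r$, and the last one for $i\le r+1$. This proves (i).

\medskip
\noindent\underline{Step 3: products.} We claim that, under the hypotheses of (ii), the composite morphism of complexes of sheaves
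\begin{equation}\label{eq:product}
\cT\otimes_\R\cT\longrightarrow\cA\otimes_\R\cA\stackrel{\wedge}{\longrightarrow}\cA\stackrel{I}{\longrightarrow}\cB
\end{equation}
is identically zero. Let $\alpha$ and $\beta$ be homogeneous local sections of $\cT$, so that $\alpha\wedge\beta$ has degree at most $2t$. If $e\le2r+1$, then $2t<e$ and $I(\alpha\wedge\beta)=0$. If $e=2r+2$, then $2t=e$, and we only have to consider closed forms $\alpha,\beta$ of degree $t$. In that case $I(\alpha\wedge\beta)$ is the function
\[
y\longmapsto\int_{E_y}\alpha\wedge\beta .
\]
The restrictions of $\alpha$ and $\beta$ to $E_y$ are closed and compactly supported. So this integral is a value of the intersection form of $E_y$, and it vanishes. This proves the claim.

Now let $a,b\in\ker\pi_*$ have complementary degrees. By \eqref{eq:les}, the classes $\widehat a$ and $\widehat b$ lift to $\HH^*(B,\cT)$. The cup product of the lifts is an element of $\HH^N(B,\cT\otimes_\R\cT)$. By naturality of cup products, its image under \eqref{eq:product} is $I(\widehat a\wedge\widehat b)\in H^d(B)$. This class is therefore zero, and
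\[
a\cdot b=\int_E\widehat a\wedge\widehat b=\pm\int_BI(\widehat a\wedge\widehat b)=0 .
\]
This proves (ii), and completes the proofs of Theorems~\ref{thm:inj} and~\ref{thm:main}. \qed

\section{Surjectivity}\label{sec:sur}

The existence of a pre-image can also be decided one point at a time.

\begin{thm}\label{thm:sur}
Let $f:M\to\Rn$ be a local diffeomorphism, $n\ge2$, and let $p\in\Rn$. If every affine hyperplane through $p$ has an $(n-2)$-acyclic pre-image, then $p$ has exactly one pre-image.
\end{thm}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:main}. For existence, assume that $p=0\notin f(M)$, and put $u=f/|f|$. By Lemma~\ref{lemma:key}(i), the incidence manifold $E$ is $(n-2)$-acyclic, and $\pi_*:H_{n-1}(E)\to H_{n-1}(S^{n-1})$ is onto.

Suppose that $n$ is odd. For $(x,v)\in E$, the half circle $v\cos\theta+u(x)\sin\theta$ joins $v$ to $-v$ in $S^{n-1}$. Thus $\pi$ is homotopic to its composition with the antipodal map, which has degree $-1$. Hence $\pi_*=0$ on $H_{n-1}(E)$, a contradiction.

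Suppose that $n$ is even. Since $f$ has no zeros, $\rho:E\to M$ is the unit sphere bundle of the oriented vector bundle $u^\perp$, and it has the global section \eqref{eq:section}. If $n=2$, then $E$ consists of two copies of $M$ and is disconnected. If $n\ge4$, the Euler class of the bundle vanishes, and the Gysin sequence gives $H_{n-2}(E)\neq0$. In both cases $E$ is not $(n-2)$-acyclic, a contradiction.
\end{proof}

Letting $p$ vary, we recover Balreira's characterization of bijectivity, with no hypothesis on $M$.

\section{Sharpness}\label{sec:examples}

We say that a space is \emph{$j$-spherical} if it has the homotopy type of a wedge of $j$-spheres. A point counts as the empty wedge. Such a space is non-empty, and has no reduced homology, with any coefficients, outside degree $j$.

\begin{thm}\label{thm:examples}
Let $n\ge2$ and $j\geq0$. In each of the following cases there is a local diffeomorphism $f:\Rn\to\Rn$ of the stated kind under which every affine hyperplane has a $j$-spherical pre-image:
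\begin{enumerate}
\item[\rm(a)] $j<n/2$, and $f$ is real-analytic and surjective, but not injective;
\item[\rm(b)] $j\le(n-2)/2$, and $f$ is polynomial and not injective;
\item[\rm(c)] $j\le n-2$, and $f$ is injective but not surjective.
\end{enumerate}
\end{thm}

Taking $j=1$, we see that Conjecture~\ref{conj} fails for all $n\ge3$, and that it fails for polynomial maps for all $n\ge4$. Nor can it be repaired by using subspaces of any other dimension greater than one.

\begin{thm}\label{thm:planes}
For every $n\ge3$ there is a non-injective local diffeomorphism $f:\Rn\to\Rn$ under which every affine subspace of dimension at least two has a non-empty connected pre-image.
\end{thm}

A precursor is the example in \cite[Section 2.4]{Xavier}. It is the universal cover of the complement of a closed curve in $\R^3$, placed so that the planes through one given point have connected pre-images. The map \eqref{eq:example} is likewise the universal cover of the complement of a curve. Here the curve is a graph over a line, so that the domain is $\R^3$, and it crosses every plane.

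\subsection{Proof of Theorem~\ref{thm:examples}}

We need two lemmas. The first produces connected surfaces. The second, a real form of the familiar Sebastiani--Thom suspension, raises the degree.

\begin{lemma}\label{lemma:surface}
Let $h$ be a harmonic function on $\C$ without critical points, and let $P$ be a real polynomial of odd degree. Then
\[
Y=\{(z,s)\in\C\times\R: h(z)+P(s)=0\}
\]
is a connected non-compact surface. In particular, it is $1$-spherical.
\end{lemma}

\begin{proof}
The function $G(z,s)=h(z)+P(s)$ is a submersion and $Y$ projects onto $\C$. So $Y$ is a non-compact surface. Replacing $s$ by $-s$ if necessary, assume that $P(s)\to+\infty$ as $s\to+\infty$.

The function $h$ is unbounded on each component $C$ of each set $\{h>c\}$. Otherwise the function equal to $h-c$ on $C$, and to $0$ elsewhere, would be a bounded non-constant subharmonic function on $\C$, and there are none.

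Suppose that $G(z_0,s_0)>0$. Within $\{h>-P(s_0)\}$ we can then join $z_0$ to a point $z_1$ with $h(z_1)>-\min_{s\ge s_0}P(s)$. The ray $\{z_1\}\times[s_0,\infty)$ lies in the component of $\{G>0\}$ that contains $(z_0,s_0)$. Any two such rays are joined within $\{G>0\}$ by a segment on which $s$ is a large constant. Hence $\{G>0\}$ is connected. The same argument, applied to $-h$ and $-P(-s)$, shows that $\{G<0\}$ is connected. Thus $\R^3$ is the union of two connected manifolds meeting along their common boundary $Y$. By the Mayer--Vietoris sequence, $Y$ is connected.
\end{proof}

\begin{lemma}\label{lemma:suspension}
Let $G:\R^k\to\R$ be a submersion whose zero set $Y$ is $j$-spherical. Then $G'(x,u,v)=G(x)+uv$ is a submersion on $\R^{k+2}$ whose zero set $Y'$ is $(j+1)$-spherical.
\end{lemma}

\begin{proof}
Since $dG\ne0$, the forms $dG'$ and $du$ are everywhere linearly independent. So $Y'\cap\{u\ge0\}$ and $Y'\cap\{u\le0\}$ are manifolds with common boundary $Y\times\{0\}\times\R$. Their interiors are the graphs of $v=-G(x)/u$ over open half-spaces, so both are contractible. Therefore $Y'$ has the homotopy type of the unreduced suspension of $Y$.
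\end{proof}

We now construct the maps. If all hyperplanes have $j$-spherical pre-images under $f$, the same is true of $f\times\id_\R$. Indeed, the new pre-images are either of the form $\finv(H)\times\R$ or graphs over the domain of $f$, which is a Euclidean space. In (a) and (b) it is therefore enough to treat the smallest admissible $n$.

\medskip
\noindent\underline{Part (a).} Let $g(z)=\int_0^ze^{\tau^2}d\tau$. This entire function has no critical points, and it is not injective because it is not affine. It is odd, so a value that it omitted would come with a second one. By Picard's theorem it is surjective.

For $j=0$ and $n=2$, take $f=g$. The pre-image of a line is a non-empty level set of a submersion $\R^2\to\R$. It contains no circle, so it is a disjoint union of copies of $\R$, and is $0$-spherical.

For $j\geq1$ and $n=2j+1$, write $\Rn=\C\times\R\times\C^{j-1}$ and define
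\begin{equation}\label{eq:fj}
f(z,s,\zeta)=\bigl(g(z)+s^3+is^5+\zeta_1^2+\dots+\zeta_{j-1}^2,\ s,\ \zeta\bigr).
\end{equation}
This is $g\times\id$ followed by a polynomial diffeomorphism. It is thus a real-analytic local diffeomorphism which is surjective and not injective. A hyperplane in the target has an equation
\[
\re(\alpha w)+\beta s+\re\sum_k\gamma_k\zeta_k=c,\qquad\alpha,\gamma_k\in\C,\quad\beta,c\in\R .
\]
If $\alpha=0$, its pre-image is a hyperplane. Let $\alpha\ne0$. Completing the square, we find real affine coordinates $u_k,v_k$ on the $k$-th factor of $\C^{j-1}$ in which $\re(\alpha\zeta_k^2+\gamma_k\zeta_k)$ equals $u_kv_k$ plus a constant. The pre-image is then given by
\[
\re\bigl(\alpha g(z)\bigr)+P(s)+u_1v_1+\dots+u_{j-1}v_{j-1}=0,
\]
where $P(s)=\re(\alpha(s^3+is^5))+\beta s+\mathrm{const}$ has degree $3$ or $5$. By Lemma~\ref{lemma:surface} and $j-1$ applications of Lemma~\ref{lemma:suspension}, it is $j$-spherical. This analysis of the pre-images applies equally to $g(z)=e^z$, which for $j=1$ gives \eqref{eq:example}.

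\medskip
\noindent\underline{Part (b).} Let $g_0:\R^2\to\R^2$ be Pinchuk's map \cite{Pinchuk}. It is a non-injective polynomial local diffeomorphism whose image omits exactly two points \cite[Section 3]{Campbell}. As above, every line has a $0$-spherical pre-image under $g_0$. For $n=2j+2$, identify $\R^2$ with $\C$ and $\Rn$ with $\C\times\C^j$, and put
\[
f(z,\zeta)=\bigl(g_0(z)+\zeta_1^2+\dots+\zeta_j^2,\ \zeta\bigr).
\]
The pre-image of a hyperplane is either a hyperplane or, in suitable affine coordinates, a set $\{\re(\alpha g_0(z))-c+u_1v_1+\dots+u_jv_j=0\}$ with $\alpha\ne0$. It is $j$-spherical by Lemma~\ref{lemma:suspension}.

\medskip
\noindent\underline{Part (c).} Let $k=n-1-j$, so that $1\le k\le n-1$, and let
\[
Z=\{x\in\Rn: x_k\ge0,\ x_{k+1}=\dots=x_n=0\}.
\]
The open set $\Rn\setminus Z$ is star-shaped about $-e_k$, so there is a diffeomorphism $f:\Rn\to\Rn\setminus Z$. For a hyperplane $H$, the set $H\cap Z$ is empty, or a closed half of an affine subspace, or an affine subspace of dimension $k-1$. In the first two cases $H\setminus Z$ is star-shaped. In the last it has the homotopy type of $S^{n-1-k}=S^j$. \qed

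\subsection{Proof of Theorem~\ref{thm:planes}}

It is enough to treat $2$-planes, because any two points of a larger affine subspace lie in a $2$-plane contained in it. Write the points of $\Rn=\C\times\R^{n-2}$ as $(w,\xi)$, with $w=w_1+iw_2$. For $\Phi$ in the Fr\'echet space $C^\infty(\R^{n-2},\C)$, put
\[
f(z,\xi)=\bigl(e^z+\Phi(\xi),\xi\bigr),\qquad\psi(w,\xi)=w-\Phi(\xi).
\]
Then $f$ is a non-injective local diffeomorphism. A plane on which $\xi$ is constant has a copy of $\C$ as its pre-image. Let $\cG$ be the manifold of all other affine $2$-planes. For $\Pi\in\cG$, the map $\finv(\Pi)\to\Pi\setminus\psi^{-1}(0)$ is the pull-back by $\psi$ of the covering $\exp:\C\to\C\setminus\{0\}$. We claim that $\finv(\Pi)$ is non-empty and connected if
\begin{enumerate}
\item[(1)] $\Pi\cap\psi^{-1}(0)$ is totally disconnected, and
\item[(2)] $\psi|_\Pi$ has a non-degenerate zero.
\end{enumerate}
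Indeed, a closed totally disconnected set does not separate the plane \cite[Chapter IV]{HW}, so by (1) the base of the covering is connected. By (2) it contains a loop along which $\psi$ has winding number $\pm1$, so the monodromy is transitive. By Baire's theorem, it now suffices to show that each of the two conditions holds for all $\Pi\in\cG$ when $\Phi$ lies in a residual set.

\medskip
\noindent\underline{Condition (1).} Fix $N>\dim\cG$. Given an index $k$ and distinct rationals $r_1,\dots,r_N$, let $W$ be the manifold of tuples $(\Pi,y_1,\dots,y_N)$ such that $\xi_k$ is non-constant on $\Pi$, $y_l\in\Pi$ and $\xi_k(y_l)=r_l$. Define $\Psi:W\to\C^N$ by $\Psi=(\psi(y_1),\dots,\psi(y_N))$. As $W$ is $\sigma$-compact, the functions $\Phi$ with $0\notin\Psi(W)$ form a $G_\delta$ set.

This set is dense. Since $\dim W=\dim\cG+N<2N$, for any $\Phi$ there are arbitrarily small $c\in\C^N\setminus\Psi(W)$. Let $L_c$ be the polynomial of degree less than $N$ with $L_c(r_l)=c_l$. Adding $L_c(\xi_k)$ to $\Phi$ replaces $\Psi$ by $\Psi-c$, which has no zeros.

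Let $\Phi$ belong to all these countably many dense $G_\delta$ sets. Suppose that $\Pi\cap\psi^{-1}(0)$ has a connected subset with more than one point. Since $w=\Phi(\xi)$ on this subset, some $\xi_k$ is non-constant on it, and so takes $N$ distinct rational values there. This gives a zero of one of the maps $\Psi$, a contradiction.

\medskip
\noindent\underline{Condition (2).} Write $\cG$ as a countable union of compact sets $\cK$ such that, for each $\cK$, one fixed pair of the form $(\xi_k,\xi_l)$, $(w_1,\xi_k)$ or $(w_2,\xi_k)$ is a coordinate system on every $\Pi\in\cK$. By the implicit function theorem and compactness, the set of $\Phi$ satisfying (2) for all $\Pi\in\cK$ is open. To see that it is dense, let $\lambda(s)=s^2\sin s$ and define, in the three respective cases,
\[
\Phi_*=\lambda(\xi_k)+i\lambda(\xi_l),\qquad\Phi_*=i\lambda(\xi_k),\qquad\Phi_*=\lambda(\xi_k).
\]
We check that, for $\Phi=\Phi_*$ and each $\Pi\in\cK$, the map $\psi|_\Pi$ has non-degenerate zeros with $|\xi|$ arbitrarily large.

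In the first case put $(\xi_k,\xi_l)=(2\pi\nu+a,2\pi\nu+b)$, with $\nu$ a positive integer. Since $w$ is affine on $\Pi$, the maps $(2\pi\nu)^{-2}\psi$ converge to $-\sin a-i\sin b$ in $C^1$ on $\{|a|,|b|\le1\}$ as $\nu\to\infty$. So they have non-degenerate zeros for large $\nu$. In the second case $\psi=w_1+i(w_2-\lambda(\xi_k))$. The same rescaling gives arbitrarily distant simple zeros of $w_2-\lambda(\xi_k)$ on the line $\Pi\cap\{w_1=0\}$, and these are non-degenerate zeros of $\psi|_\Pi$. The third case is symmetric to the second.

Consequently, every $\Phi$ that agrees with $\Phi_*$ outside a compact set satisfies (2) for all $\Pi\in\cK$. Such functions are dense. \qed

\section{Final Remarks}\label{sec:final}

Theorem~\ref{thm:degrees} is now proved. Its two conditions are sufficient by Theorems~\ref{thm:main} and~\ref{thm:sur}. They are necessary by parts (a) and (c) of Theorem~\ref{thm:examples}, applied to a degree $j$ missing from $D$.

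For polynomial maps the lower range of degrees already characterizes bijectivity, because an injective polynomial map of $\Rn$ is onto \cite{BBR}.

\begin{corollary}\label{cor:poly}
A polynomial local diffeomorphism $f:\Rn\to\Rn$, $n\geq2$, is bijective if and only if \eqref{eq:half} holds for every affine hyperplane that meets its image.
\end{corollary}

Since Theorem~\ref{thm:inj} makes no assumption on the domain, it can be applied to the restriction $\finv(L)\to L$ over any affine subspace $L$ through $p$. Taking $\dim L=k+1$, we obtain criteria in every codimension.

\begin{corollary}\label{cor:planes}
Let $f:M\to\Rn$ be a local diffeomorphism and let $p\in f(M)$. Each of the following conditions implies that $\finv(p)$ is a single point.
\begin{enumerate}
\item[\rm(a)] For some $k$ with $1\le k\le n-1$, every affine $k$-plane through $p$ has a $\lfloor k/2\rfloor$-acyclic pre-image.
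\item[\rm(b)] We have $n\ge3$, and the pre-image of every affine $2$-plane through $p$ is a connected surface of genus zero.
\end{enumerate}
\end{corollary}

Part (b) removes the conformal hypotheses from \cite[Theorem 1.1]{Xavier} and lowers the bound in its second half from two points to one. By Theorem~\ref{thm:planes}, the condition on the genus cannot be dropped in any dimension.

\begin{remark}
Remark 1.2 in the arXiv version of \cite{Xavier} reports, with a reference but without proof, that the fiber may be infinite when the pre-images of the planes are homeomorphic to complements of discrete subsets of $\R^2$. Corollary~\ref{cor:planes}(b) shows that this cannot happen. There is no conflict with the example in \cite[Section 2.4]{Xavier}: the pre-images there are infinite cyclic covers of punctured planes, and such covers need not have genus zero.
\end{remark}

Two related questions are not settled here. The range in Corollary~\ref{cor:planes}(a) is optimal for $k=n-1$ and for $k\le3$, but we have not determined the optimal range for $4\le k\le n-2$. The range in Corollary~\ref{cor:poly} is optimal for even $n$, by Theorem~\ref{thm:examples}(b), but for odd $n$ we do not know whether polynomial maps require the last degree, $(n-1)/2$.

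\end{document}
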